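\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dbar}{\overline\partial}

\title{Hamiltonian Gromov--Witten invariants, one bubble at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mundet i Riera: for a semi-free
Hamiltonian circle action on a compact monotone manifold, subject to two
conditions on the fixed set, the solutions of the symplectic vortex equations
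form a pseudo-cycle which is well defined up to bordism. We keep the original
equations, perturbations and invariant complex structures. Limit curves are
assembled one sphere at a time, and each sphere adds at most twice its Chern
number to the dimension. The argument also treats two cases missed by the
original count. For one borderline class of manifolds, this requires the
complex structure to lie in a certain connected open set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symplectic vortex equations were found by Mundet i Riera and,
independently, by Cieliebak, Gaio and Salamon \cite{CGS}. In \cite{Mu} they are
used to attach integers to a Hamiltonian circle action on a compact manifold.
The construction rests on \cite[Theorem 5.4]{Mu}: for a second category set of
perturbations and invariant complex structures, the evaluation map on the
moduli space is a pseudo-cycle, whose bordism class does not depend on the
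choices. Our purpose is to give a simpler proof. The statement is Theorem
\ref{main}, and Subsection \ref{assumptions} compares it with the original.

The difficulty lies in the bubbles. Gauge invariance requires an invariant
complex structure, and for such structures simple holomorphic spheres need not
be generically regular. Later constructions go around this problem. The
manifold is aspherical in \cite{CGMS}, the equations are replaced by non-local
ones in \cite{Ott}, and algebraic virtual classes are used in \cite{GW}. The
closest earlier proof that we know remains that of \cite{Mu,Mu2}.

That proof builds a moduli space of spheres for each symmetry type and finds its
dimension with the Atiyah--Bott formula. It then solves a boundary value problem
to show that evaluation maps are submersions, and finally estimates the
dimensions of fibre products of these spaces. We instead describe a limit curve
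by a triangular system of equations, in which each sphere is tied to its
predecessors at no more than one point. Three observations then suffice.
\begin{itemize}
\item One linear statement, Lemma \ref{linear}, gives all the transversality
that is needed, for sections, spheres and nodes.
\item A holomorphic curve inside the $3$-manifold swept out by the rotations of
another one is one of these rotations, because a real $3$-space contains at most
one complex line. This replaces the long proof of \cite[Theorem 4.2]{Mu}.
\item The number of parameters of a symmetric sphere is given by ordinary
Riemann--Roch on its quotient.
\end{itemize}

The pseudo-cycle method comes from \cite{RT,MS}. The finite dimensional target,
the sorting of spheres by their symmetry, the inequality in Lemma
\ref{index}(a) and the use of \cite{IS} for compactness are due to Mundet i
Riera, although no result of \cite{Mu} is used below. Injectivity modulo a
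one-parameter group is a familiar step in Floer theory \cite{FHS} and in
symplectisations \cite[Lecture 8]{We}. Our index formula is an elementary case
of \cite{Ka}, and Subsection \ref{borderline} uses neck stretching in the spirit
of \cite{LR}.

The remainder of this section fixes the setting. Section \ref{s:trans} contains
the transversality tools, Section \ref{s:limits} describes limits of solutions,
and Section \ref{s:spheres} studies a single sphere. In Section \ref{s:main} we
prove the theorem and recover the invariants.

\subsection{The perturbed equations}
Let $(F^{2n},\omega)$ be compact and connected, with a nontrivial Hamiltonian
action of $S^1$. We identify the Lie algebra with $\RR$, and write $X$ for the
generating vector field, of period $2\pi$, and $\mu:F\to\RR$ for the moment map.
The fixed set is $F^f$ and its components are $F_k$. Let $\cI$ be the space of
invariant $\omega$-compatible complex structures on $TF$.

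Fix a closed connected Riemann surface $\Sigma$ of genus $g$ with a metric, and
a class $\beta\in H_2^{S^1}(F;\ZZ)$. The image of $\beta$ in $H_2(BS^1;\ZZ)$
determines a circle bundle $E\to\Sigma$. Put $\cF=E\times_{S^1}F$ and
$\cF^f=E\times_{S^1}F^f$. Fix a component $U$ of $\RR\setminus\cC$, where
\[
\cC=\{\mu(F_k)-2\pi\deg E/\operatorname{Vol}\Sigma\}_k .
\]
Let $\cQ$ be the space of smooth triples $q=(I,\rho,\tau)$, where $I\in\cI$,
where $\rho$ is an invariant $I$-antilinear map from the pullback of $T\Sigma$
to the vertical tangent bundle of $\cF$, and where $\tau:\Sigma\to U$. The
Cayley transform for $I$ and the antilinear projection for $\rho$ identify $\cQ$
with a convex open subset of a separable Fr\'echet space. The equations, for a
connection $A$ on $E$ and a section $\phi$ of $\cF$, are
\begin{equation}\label{eq}
\dbar_A\phi=\rho(\phi),\qquad \Lambda F_A+\mu(\phi)=\tau .
\end{equation}
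The parameter space which \cite{Mu} attaches to $c\in U$ is the open subset of
$\cQ$ where $|\tau-c|<\operatorname{dist}(c,\cC)$.

No solution satisfies $\phi(\Sigma)\subset\cF^f$. Otherwise, by the second
equation, the mean of $\tau$ would lie in $\cC$.

\subsection{The moduli space in Coulomb gauge}
Choose $A_0$ of constant curvature and let $\cA=\{A_0+a\mid d^*a=0\}$. Each
gauge orbit meets $\cA$ in one orbit of the group $G\cong S^1\times\ZZ^{2g}$ of
harmonic maps $\Sigma\to S^1$. So the moduli space is
\[
\cM_q=\{(A,\phi)\mid A\in\cA,\ \phi\text{ represents }\beta,\
(\ref{eq})\text{ holds}\}/G .
\]
Let $\cA_h\subset\cA$ be the subspace where $a$ is harmonic. The Hodge
projection $A\mapsto A_h$ is $G$-equivariant, and $\cA_h/G$ is the Jacobian
torus.

\subsection{Hypotheses and scope}\label{assumptions}
We assume throughout that
\begin{enumerate}
\item the action is semi-free, that is, free on $F\setminus F^f$;
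\item $[\omega]=\lambda c_1(TF)$ with $\lambda>0$;
\item $\langle c_1(TF_k),[u]\rangle\le\langle c_1(TF),[u]\rangle$ for every
sphere $u$ in $F_k$ which is holomorphic for some $I\in\cI$;
\item $\codim F_k\le6$ for all $k$.
\end{enumerate}
Call $F$ \emph{borderline} if $c_1(TF)$ takes the value $1$ on a spherical class
and, in addition, the minimum or the maximum set of $\mu$ has codimension $6$
and positive dimension. No manifold of dimension at most $6$ is borderline.

\medskip\noindent{\bf Remarks.} All references to \cite{Mu} are to the arXiv
version.

\noindent{\bf 1.} Condition (3) is the one used in the proof in \cite{Mu}. In
\S1.8 of that paper it is derived from $[\omega|_{F_k}]=\lambda_kc_1(TF_k)$.
The derivation needs $\lambda_k\ge\lambda$, so we take the printed inequality
$\lambda_k\le\lambda$ to be a misprint.

\noindent{\bf 2.} The original argument misses two cases. It perturbs distinct
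bubbles independently, which is impossible when one is a rotation of another.
Also, for nodes of type $C_{11}$, the proof of \cite[Lemma 5.8]{Mu} omits the
two parameters of a node which moves on a sphere in $F^f$. We deal with the
first case directly. A sharper index bound absorbs the second, unless $F$ is
borderline.

\noindent{\bf 3.} If $F$ is not borderline, our set of good parameters is
residual in $\cQ$. If $F$ is borderline, it is residual in a nonempty connected
open subset, defined by a condition on $I$ alone. In both cases it is of the
second category, which is the wording of \cite[Theorem 5.4]{Mu}. If that wording
is read as ``residual in all of $\cQ$'', then the borderline case is proved
neither here nor, by Remark 2, in \cite{Mu}, and we do not know whether it holds.

\section{Transversality}\label{s:trans}

\subsection{Generic parameters}
We use the following form of the Sard--Smale theorem. Let $q$ range over an open
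subset of a separable Fr\'echet space and $b$ over a second countable Banach
manifold. Consider a system of equations which locally reads $\Psi(q,b)=0$.
Here $\Psi$ takes values in a Banach space and is $C^\ell$, $\ell\ge1$, for some
continuous norm on the parameters, and $D_b\Psi$ is Fredholm of index less than
$\ell$. A solution is \emph{regular} if $D_b\Psi$ is onto.

\begin{lemma}\label{sard}
For $q$ in a residual set, every solution at which the full derivative $D\Psi$
is onto is regular.
\end{lemma}
\begin{proof}
Near a solution where $D\Psi$ is onto, the implicit function theorem reduces the
system to finitely many equations $\psi(q,x)=0$, with $x$ in a compact ball and
$q$ in a closed neighbourhood. Shrinking both, we may assume that $D_q\psi$ is
everywhere onto on one finite dimensional subspace $V$. The parameters which
have an irregular solution $x$ form a closed set. By Sard's theorem it meets
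each translate of $V$ in a null set, so it is nowhere dense. Countably many such
neighbourhoods suffice.
\end{proof}

Our unknowns will be maps and connections of class $L^r_{\ell+1}$, with $r>2$,
so that evaluation at a moving point is $C^\ell$. By elliptic regularity
\cite[Appendix B]{MS}, solutions of class $L^r_1$ are smooth, and neither
regularity nor the index depends on $\ell$. Hence the regular solutions form a
smooth manifold whose dimension is the index. Since $D\Psi$ has closed range, it
is onto as soon as it attains every smooth right hand side.

\subsection{A linear lemma}
Let a closed subgroup $H\subset S^1$ act on a Hermitian bundle over a closed
Riemann surface, commuting with a real linear Cauchy--Riemann operator $D$. Let
$W$ be a finite subset of the surface, and $\cV$ a vector space of smooth
invariant $(0,1)$-forms with values in the bundle.

\begin{lemma}\label{linear}
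Suppose that $\eta=0$ is the only invariant integrable form which is orthogonal
to $\cV$ and is a smooth solution of $D^*\eta=0$ off $HW$. Then for all smooth
invariant $\xi_0$ and $\zeta$ there is a smooth invariant section $\xi$ with
$\xi|_W=\xi_0|_W$ and $D\xi-\zeta\in\cV$.
\end{lemma}
\begin{proof}
We may assume $\xi_0=0$. The operator $D$ is Fredholm from invariant $L^r_1$
sections vanishing on $W$ to invariant $L^r$ forms. So the sum of its range and
$\cV$ is closed. If an invariant form $\eta$ annihilates this sum then, by
averaging, it annihilates $D\xi$ for every $\xi$ supported off $HW$. There it is
smooth and $D^*\eta=0$, so $\eta=0$. Thus a solution $\xi$ exists, and it is
smooth by ellipticity.
\end{proof}

\subsection{Deforming a section}
\begin{lemma}\label{section}
Let $(A,\phi)$ solve (\ref{eq}), let $W\subset\Sigma$ be finite and let $\dot I$
be any variation of $I$. The linearisation of (\ref{eq}) attains any smooth
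right hand side on a variation $(\dot I,\dot\rho,\dot\tau,\xi)$ of
$(I,\rho,\tau,\phi)$ with prescribed $\xi|_W$.
\end{lemma}
\begin{proof}
Over the nonempty open set where $\phi\notin\cF^f$, the rotations of $\phi$
sweep out an embedded submanifold on which $S^1$ acts freely. So every form with
compact support in this open set equals $\dot\rho(\phi)$ for an invariant
$\dot\rho$. Take these forms as $\cV$, with $H=1$. A form $\eta$ as in Lemma
\ref{linear} vanishes on an open set, hence on $\Sigma\setminus W$ by unique
continuation. This solves the first equation, and $\dot\tau$ solves the second.
\end{proof}

Up to a compact operator, the linearisation in $(A,\phi)$ is the sum of a
complex Cauchy--Riemann operator and $\Lambda d:\ker d^*\to\Omega^0(\Sigma)$.
The kernel and cokernel of the latter are the harmonic $1$-forms and the
constants, and both are canonically oriented. The group $G$ acts freely and
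properly on the solutions. By Lemmas \ref{sard} and \ref{section}, for $q$ in a
residual set $\cM_q$ is therefore an oriented manifold of dimension
\[
\kappa(\beta)=2\langle c_1^{S^1}(TF),\beta\rangle+2(n-1)(1-g).
\]

\section{Limits of solutions}\label{s:limits}

We need Gromov compactness in the form of \cite[Theorem 1]{IS}. Let $J_j\to J$
be uniformly convergent continuous almost complex structures on a compact
manifold. Let $f_j$ be nonconstant $J_j$-holomorphic maps from $\Sigma$, of
bounded area. Then, along a subsequence, $f_j\circ\sigma_j\to f\circ\sigma$
uniformly. Here the $\sigma_j$ are orientation preserving diffeomorphisms of
$\Sigma$, the map $\sigma$ pinches circles of $\Sigma$ to the nodes of a nodal
curve, and $f$ is a $J$-holomorphic map on that curve, of class $L^r_1$.

\begin{lemma}\label{compact}
Let $q_j\to q$ in $\cQ$ and $[A_j,\phi_j]\in\cM_{q_j}$. After passing to a
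subsequence and acting by $G$, there are a solution $(A,\phi)$ of (\ref{eq}) for
$q$, in some class $\beta_0$, and distinct images $C_1,\dots,C_K$ of simple
$I$-holomorphic spheres in fibres of $\cF$, such that:
\begin{itemize}
\item $A_j\to A$ in $L^r_1$;
\item $\phi_j(\Sigma)$ converges in the Hausdorff sense to the connected set
$\phi(\Sigma)\cup\bigcup C_i$;
\item $\beta=\beta_0+\sum m_i[C_i]$ with all $m_i\ge1$.
\end{itemize}
If $K=0$, the convergence is smooth.
\end{lemma}
\begin{proof}
The curvatures are uniformly bounded, by (\ref{eq}). Using $G$ to bound the
harmonic parts, we may assume that $A_j$ is bounded in $L^r_1$ and converges
uniformly. The first equation says that $\phi_j$ is holomorphic for an almost
complex structure $J_j$ on $\cF$. This structure equals $I_j$ on the fibres,
makes the projection holomorphic, and depends pointwise on $(A_j,q_j)$. So
$J_j\to J$ uniformly. The coupling form of $A_0$ plus a large multiple of the
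area form of $\Sigma$ tames $J$, and its integral over $\phi_j$ depends only on
$\beta$. Hence the areas are bounded, and we obtain a limit $f$.

The projection of $f$ to $\Sigma$ is holomorphic of degree one. So one component
is a section $\phi$, and the others lie in fibres. These are spheres because the
total genus is $g$, and the nonconstant ones cover simple spheres $C_i$. Outside
a finite set $\phi_j\to\phi$ pointwise, so $\mu(\phi_j)\to\mu(\phi)$ in $L^r$.
Therefore $A_j\to A$ in $L^r_1$ and $(A,\phi)$ solves (\ref{eq}). If $K=0$ then
$\phi_j\to\phi$ uniformly, hence smoothly by the elliptic estimates.
\end{proof}

\section{Rational curves for an invariant complex structure}\label{s:spheres}

Fix $I\in\cI$ and write $S^2=\CC\cup\{\infty\}$. A simple holomorphic sphere has
finitely many critical points and at most countably many non-injective points.
Two simple spheres either differ by a M\"obius transformation or meet in at most
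countably many points \cite[\S\S2.4--2.5]{MS}.

\subsection{Symmetry types}
For a simple sphere $u$ let $H=\{\theta\in S^1\mid\theta u(S^2)=u(S^2)\}$. This
compact group acts on the domain by M\"obius transformations, which after a
reparametrisation are rotations. So there is an integer $l$ with
\begin{equation}\label{type}
\theta u(w)=u(\theta^lw)\qquad(\theta\in H).
\end{equation}
We call $(H,l)$ the \emph{type} of $u$. By semi-freeness there are three cases:
\begin{itemize}
\item $H=1$;
\item $u$ is \emph{fixed}: it lies in $F^f$, and $(H,l)=(S^1,0)$;
\item $u$ is \emph{rotating}: $H\ne1$ acts freely on $\CC^*$, and the
\emph{poles} $0,\infty$ are mapped to $F^f$.
\end{itemize}
Let $R=\CC^*$ for rotating spheres and $R=\mathrm{PSL}(2,\CC)$ otherwise. This
group reparametrises the maps satisfying (\ref{type}).

For $w\in S^2$, let $F_{u,w}$ be the component of $F^f$ through $u(w)$ if $u$ is
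fixed or $w$ is a pole, and let $F_{u,w}=F$ otherwise. The values at $w$ of the
$H$-invariant sections of $u^*TF$ are exactly the vectors tangent to $F_{u,w}$.
We write $D_u$ for the linearised Cauchy--Riemann operator.

\subsection{Deforming one sphere}
\begin{lemma}\label{separate}
Let $u,v$ be simple spheres. For $w$ outside a meagre subset of $S^2$, an
equality $u(w)=\theta v(w')$ implies $u(S^2)=\theta v(S^2)$.
\end{lemma}
\begin{proof}
All rotations of $v$ are holomorphic, so $D_v(X\circ v)=0$. Since
$D_v\circ dv=dv\circ\dbar$, the operator $D_v$ induces a Cauchy--Riemann operator
on the normal bundle of $v$, away from the critical points. By the similarity
principle \cite[\S2.3]{MS}, the normal part of $X\circ v$ vanishes identically or
has isolated zeros there. In the first case $v(S^2)$ is $S^1$-invariant, and the
lemma follows from the facts recalled above.

In the second case $f(\theta,w')=\theta v(w')$ is an immersion outside countably
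many circles $S^1\times\{w'\}$. The image of each circle is an orbit, whose
preimage under $u$ is nowhere dense. Cover the rest of $S^1\times S^2$ by
countably many compact sets $B$ near which $f$ is an embedding. The boundary of
the closed set $u^{-1}(f(B))$ is also nowhere dense.

It remains to consider an interior point of $u^{-1}(f(B))$. Near it
$u(w)=f(\theta(w),w'(w))$ with $\theta$ and $w'$ smooth. The image of $du$ is a
complex subspace of the $3$-dimensional image of $df$. The only complex line in
the latter is the tangent space of $\theta v$. Hence $\theta$ is locally
constant, and $u$ and $\theta v$ have uncountably many common points.
\end{proof}

\begin{lemma}\label{sphere}
Let $u,v_1,\dots,v_L$ be simple spheres, where no $v_i(S^2)$ is a rotation of
$u(S^2)$, and let $w\in S^2$. For each smooth $H$-invariant form $\zeta$, the
equation
\[
D_u\xi+\tfrac12\dot I\circ du\circ j=\zeta
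\]
has a solution in which $\xi$ is smooth and $H$-invariant, $\xi(w)$ is any given
vector tangent to $F_{u,w}$, and $\dot I\in T_I\cI$ vanishes along all the $v_i$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{linear} with $W=\{w\}$, taking for $\cV$ the forms
$\dot I\circ du\circ j$ with $\dot I$ as in the statement. Suppose that a form
$\eta$ as in that lemma is nonzero. It is then nonzero on an open set disjoint
from $Hw$. By Lemma \ref{separate} this set contains an injective immersed point
$w_0$, not a pole, such that the orbit $O$ of $x=u(w_0)$ misses the $v_i$, such
that $u^{-1}(O)=Hw_0$, and such that $O$ is free unless $u$ is fixed.

By linear algebra \cite[Lemma 3.2.2]{MS}, some compatible variation $\dot I$ at
$x$ makes $\langle\eta,\dot I\circ du\circ j\rangle$ positive at $w_0$. If $u$
lies in $F_k$, then $\eta$ takes values in $TF_k$, and we take $\dot I$ to be a
variation on $T_xF_k$ extended by zero. In either case $\dot I$ extends to an
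invariant variation on $F$. The function
$\langle\eta,\dot I\circ du\circ j\rangle$ is $H$-invariant, so it is positive
near $Hw_0$. After multiplying $\dot I$ by an invariant cutoff supported close to
$O$, its integral is positive. This contradicts $\eta\perp\cV$.
\end{proof}

\subsection{Counting parameters}
Let $d=\langle c_1(TF),[u]\rangle$, so that $d\ge1$ by monotonicity. Let $e(u)$
be the real index of $D_u$ on $H$-invariant sections, minus $\dim R$.

\begin{lemma}\label{index}
Let $u$ be a simple sphere and $w\in S^2$. Then
\begin{itemize}
\item[(a)] $e(u)\le2n+2d-6$;
\item[(b)] $e(u)+\dim(Rw)\le\dim F_{u,w}+2d-2$, except possibly when $w$ is a
pole, $d=1$, $\codim F_{u,w}=6$, and the two poles are mapped to the minimum and
the maximum of $\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
Riemann--Roch gives $e(u)=2n+2d-6$ if $H=1$. Together with hypothesis (3), it
gives $e(u)\le\dim F_k+2d-6$ if $u$ lies in $F_k$. This settles these two cases.

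Let $u$ be rotating, with $H=\ZZ/m$. If $H=S^1$, we replace it by a finite
subgroup so large that it has the same invariants in the kernel and cokernel of
$D_u$. The complex linear part of $D_u$ makes $u^*TF$ an equivariant holomorphic
bundle. Its invariant sections are the sections of a rank $n$ bundle, of degree
$\delta$ say, on the sphere $S^2/H$. Hence
\[
e(u)=2(n+\delta)-2 .
\]
Let $e^{2\pi ib/m}$, with $0<b<m$, be the element of $H$ which rotates the domain
by $2\pi/m$. The weights at a fixed point belong to $\{0,1,-1\}$, and the
corresponding invariant local generators at $0$ vanish to order $0,b,m-b$. At
$\infty$ the last two orders are exchanged. Taking determinants,
\[
m\delta=d-sb-s'(m-b).
\]
Here $s$ counts the positive weights at $u(0)$ and the negative ones at
$u(\infty)$, and $s'$ counts the other nonzero weights.

Let $\nu\le3$ be the number of nonzero weights at a given pole. The other pole
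has at least one, so $s+s'\ge\nu+1\ge2$ and
\[
\delta\le\max\{-1,\ d-\nu-1\}\le d-2 .
\]
This gives (a), and also (b) away from the poles. At the given pole, (b) reads
$\delta\le d-\nu$. This can fail only if $\delta=-1$, $d=1$ and $\nu=3$. Then
$sb+s'(m-b)=m+1$ with $s+s'\ge4$, which forces $s=0$ or $s'=0$. So the poles are
mapped to a local minimum and a local maximum of $\mu$, and local extrema of
$\mu$ are global \cite{At}.
\end{proof}

\subsection{The borderline case}\label{borderline}
If $F$ is not borderline, put $\cI^0=\cI$ and omit the next lemma.

\begin{lemma}\label{thin}
If $F$ is borderline, there is a nonempty connected open set $\cI^0\subset\cI$
on which no rotating sphere with $d=1$ has its poles at the minimum and the
maximum of $\mu$.
\end{lemma}
\begin{proof}
Rotating a path from the minimum to the maximum produces a sphere of area
$2\pi(\max\mu-\min\mu)$. Its Chern number is the sum of the two complex
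codimensions, hence at least $4$. So there are compact sets $T\subset\mu(F)$ of
regular values with $\pi|T|>\lambda$. Call $I$ \emph{thin} if the following holds
for some such $T$ and some $\gamma>1/2$: for $t\in T$ and $|s|\le\pi$, each path
in $\mu^{-1}(t)$ from a point $x$ to $e^{is}x$ has length at least $\gamma|s|$ in
the metric $\omega(\cdot,I\cdot)/|X|^2$. This is an open condition.

Suppose that $I$ is thin and that $u$ is a rotating sphere with poles at the two
extrema. Choose $\ZZ/m\subset H$ with $m\ge2$. For almost every $t\in T$, the
level set $\{\mu\circ u=t\}$ is a union of circles. The innermost one separating
the poles is $\ZZ/m$-invariant. An orbit cuts it into $m$ arcs, whose images have
length at least $2\pi\gamma/m$ in the metric above. Since $|d\mu|=|X|$, the
coarea formula gives
$\lambda d=\operatorname{area}(u)\ge2\pi\gamma|T|>\lambda$. So $d\ne1$.

To find thin structures, take any $I$ and a cutoff $\chi(\mu)$ equal to $1$ over
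$T$ and to $0$ near the critical values. Define $I_\epsilon$ by
$I_\epsilon X=\epsilon^{2\chi}IX$, with $I_\epsilon=I$ on
$\langle X,IX\rangle^\perp$. On the levels over $T$ the metric becomes
$\alpha^2+\epsilon^{-2}h$, where $\alpha$ is a fixed connection form and $h$ is a
fixed metric on the reduced space. A path of length $L\le\pi$ from $x$ to
$e^{is}x$ projects to a loop of $h$-length at most $\epsilon L$, whose holonomy
is $O(\epsilon^2L^2)$. Thus $|s|\le L+O(\epsilon^2L^2)$, and $I_\epsilon$ is thin
for small $\epsilon$. The estimate is uniform along paths of choices of
$(I,\chi)$, so one component of the set of thin structures contains every
$I_\epsilon$ for small $\epsilon$. We take it as $\cI^0$.
\end{proof}

In all cases, for $I\in\cI^0$, Lemma \ref{index}(b) holds whenever $F_{u,w}$ is
not a point. Let $\cQ^0\subset\cQ$ be the connected open set where $I\in\cI^0$.

\section{The pseudo-cycle and the invariants}\label{s:main}

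\subsection{Pseudo-cycles}
A subset of a compact manifold $Y$ has \emph{dimension at most $k$} if it is
covered by countably many smooth images of manifolds of dimension at most $k$.
The \emph{limit set} of $f:M\to Y$ consists of the limits of sequences $f(x_j)$
for which $x_j$ has no convergent subsequence. A smooth map from an oriented
$k$-manifold is a \emph{pseudo-cycle} if its limit set has dimension at most
$k-2$. Two pseudo-cycles are \emph{bordant} if they extend to an oriented
cobordism whose limit set has dimension at most $k-1$.

\subsection{The target}
Fix any countable dense set $\Delta\subset\Sigma$.

\begin{lemma}\label{points}
For a compact set of parameters $q\in\cQ$, there are a finite set
$P\subset\Delta$ and $\epsilon>0$ such that every $[A,\phi]\in\cM_q$ has a value
$\phi(a)$, $a\in P$, at distance more than $\epsilon$ from the fixed set.
\end{lemma}
\begin{proof}
Otherwise let $P$ exhaust $\Delta$ and let $\epsilon\to0$. Lemma \ref{compact}
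gives a solution whose section lies in $\cF^f$ over a dense set, hence
everywhere. There is no such solution.
\end{proof}

Let $N$ be a $G$-invariant tubular neighbourhood of $\prod_{a\in P}\cF^f_a$ in
$\prod_{a\in P}\cF_a$, of radius less than $\epsilon$. Let $S$ be the double of
its complement. Then
\[
Y=(\cA_h\times S\times\cF^p)/G
\]
is a compact oriented manifold, which we call a target \emph{adapted} to the
given parameters. The evaluation map $\ev:\cM_q\times\Sigma^p\to Y$ is
\[
\ev([A,\phi],x_1,\dots,x_p)=[A_h,\phi|_P,\phi(x_1),\dots,\phi(x_p)].
\]
In \cite{Mu}, $Y$ is called $E^p_T\times_{(S^1)^p}F^p$ and $\ev$ is called
$s^T_F\circ\Phi$. A retraction defined by an auxiliary connection is used there
in place of the Hodge projection. The proof below covers any such choice, since
it only uses that $\ev$ is a smooth $G$-invariant function of
$(A,\phi|_P,\phi(x_1),\dots,\phi(x_p))$.

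\subsection{The evaluation map is a pseudo-cycle}
\begin{theorem}\label{main}
Assume (1)--(4). There is a residual subset $\cQ^{\reg}\subset\cQ^0$ with the
following properties, for every $p\ge0$.
\begin{itemize}
\item[(i)] If $q\in\cQ^{\reg}$, then $\cM_q$ is an oriented manifold of dimension
$\kappa(\beta)$, and $\ev:\cM_q\times\Sigma^p\to Y$ is a pseudo-cycle for every
target $Y$ adapted to $q$.
\item[(ii)] Any $q,q'\in\cQ^{\reg}$ have a common adapted target in which their
pseudo-cycles are bordant.
\end{itemize}
\end{theorem}
Since $\tau$ is any function with values in $U$, part (ii) includes the
independence of $c\in U$.

\begin{proof}
{\it Step 1: ordering the bubbles.}
By Lemma \ref{compact}, a point of the limit set is the image of a tuple
$(A,(y_a)_{a\in P},y_1,\dots,y_p)$ whose points $y$ lie on a limit curve
$\phi(\Sigma)\cup C_1\cup\dots\cup C_K$ with $K\ge1$. For each point of $\Delta$
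fix a trivialisation of $E$ over its complement. Using a point which carries no
bubble, write $C_i=\{z_i\}\times u_i(S^2)$ with $u_i$ simple, of Chern number
$d_i$.

The bubbles in one fibre have connected union, since the section meets that
fibre only once. We can therefore number them so that the first bubble in each
fibre, its \emph{root}, meets the section, and every other bubble meets an
earlier one. Call $C_i$ a \emph{copy} if $u_i(S^2)$ is a rotation of $u_j(S^2)$
for some $j<i$, in any fibre, and an \emph{original} otherwise. We parametrise
each original as in (\ref{type}), with group $R_i$, and each copy as
$u_i=\theta_iu_j$ with $C_j$ an original.

\medskip{\it Step 2: the system and its index.}
We build a system of equations which the limit curve solves. Begin with
(\ref{eq}) in the class $\beta_0$, of index $\kappa(\beta_0)+1$, and add the
bubbles in order. An original brings an unknown map $u_i$ of the given homology
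class and type, with the equation $\dbar_Iu_i=0$. A copy brings only the unknown
$\theta_i\in S^1$. The bubble is then attached as follows. Its \emph{cost} is the
total increase of the index, less $\dim R_i$ for an original.
\begin{itemize}
\item \emph{Original root.} Add unknowns $z_i\in\Sigma$, $w_i\in S^2$ and the
equation $\phi(z_i)=u_i(w_i)$. By Lemma \ref{index}(a), the cost is
\[
e(u_i)+4-2n\le2d_i-2 .
\]
\item \emph{Copy which is a root.} Add the same unknowns and equation. The cost
is $5-2n\le2d_i$. Indeed, if $n=1$ then $F=S^2$ and $d_i=2$.
\item \emph{Any other original.} On the limit curve $u_i(w_i)=u_j(w_i')$ for some
$j<i$. Let $\pi_i$ be an equivariant retraction of a neighbourhood onto
$F_{u_i,w_i}$. Let $w_i$ vary in its $R_i$-orbit and $w_i'$ in $S^2$, and impose
$u_i(w_i)=\pi_i(u_j(w_i'))$ as an equation in $F_{u_i,w_i}$. By Lemma
\ref{index}(b), the cost is
\[
e(u_i)+\dim(R_iw_i)+2-\dim F_{u_i,w_i}\le2d_i .
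\]
If $F_{u_i,w_i}$ is a point, we add neither unknown points nor an equation. Then
$n\le3$ by (4), and the cost is $e(u_i)\le2d_i$ by Lemma \ref{index}(a).
\item \emph{Any other copy.} Add nothing. The cost is $1\le2d_i$.
\end{itemize}
Next record each of $y_1,\dots,y_p$ by an unknown point in the domain of a
component containing it. This adds $2p$ to the index. If $a\in P$ carries no
bubble, then $y_a=\phi(a)$. Otherwise freeze the unknown $z_i$ of its root at
$a$, and record $y_a$ by an unknown point of a sphere over $a$. This leaves the
index unchanged.

The first bubble is an original root, and
$\kappa(\beta)=\kappa(\beta_0)+2\sum m_id_i$. With $\Gamma=S^1\times\prod R_i$,
the product being taken over the originals, we conclude that
\begin{equation}\label{count}
\operatorname{index}-\dim\Gamma
\le\kappa(\beta_0)+2\sum d_i-2+2p\le\kappa(\beta)+2p-2 .
\end{equation}

\medskip{\it Step 3: the full derivative is onto at the limit curve.}
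Take any smooth right hand side, and keep the finite dimensional unknowns fixed.
Treat the originals in order. For $u_i$, Lemma \ref{sphere} solves the linearised
Cauchy--Riemann equation with a variation $\dot I_i$ which vanishes along all the
other originals. If $C_i$ is not a root, its node equation prescribes
$\xi_i(w_i)$ in terms of variations already chosen, and the lemma allows this.
Now put $\dot I=\sum\dot I_i$. The node equations of the roots prescribe the
variation of $\phi$ at distinct points of $\Sigma$. Lemma \ref{section} solves
them together with the linearisation of (\ref{eq}).

\medskip{\it Step 4: proof of (i).}
With the trivialisations and retractions chosen once and for all, only countably
many systems arise, as $q$, $p$, $P$ and the limit point vary. Let $\cQ^{\reg}$
be the intersection of the residual subsets of $\cQ^0$ which Lemma \ref{sard}
gives for these systems and for (\ref{eq}).

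For $q\in\cQ^{\reg}$, Step 3 shows that each point of the limit set comes from a
regular solution of one of the systems. The regular solutions with
$(y_a)\notin\overline N$ form a manifold which maps smoothly to $Y$. The group
$\Gamma$ acts on it: $S^1$ rotates $\phi$ and all the spheres, and $R_i$
reparametrises $u_i$ and its copies, moving the unknown points accordingly. The
stabilisers are finite and the map to $Y$ is invariant. Hence countably many
local transversals to the orbits have the same image as the whole manifold. By
(\ref{count}) their dimension is at most $\kappa(\beta)+2p-2$.

\medskip{\it Step 5: proof of (ii).}
Take as parameters the smooth paths $q_t$ in $\cQ^0$ from $q$ to $q'$. Add the
unknown $t\in(0,1)$ to (\ref{eq}) and to each system above. Every index grows by
one. The full derivatives remain onto, because $q_t$ can be varied arbitrarily
at an interior time. Choose a path by Lemma \ref{sard}, and a target adapted to
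it by Lemma \ref{points}. As the endpoints belong to $\cQ^{\reg}$, the space
$\bigcup_t\{t\}\times\cM_{q_t}\times\Sigma^p$ is an oriented cobordism. Its limit
points are described by Lemma \ref{compact}. Those with $t\in\{0,1\}$ are covered
by the manifolds of Step 4. Those with $0<t<1$ are covered in the same way, by
manifolds of dimension at most $\kappa(\beta)+2p-1$.
\end{proof}

\subsection{The invariants}
For each of the $p$ factors $\cF$, the circle bundle $E\times F\to\cF$ descends
to $Y$ together with its equivariant projection to $F$. This gives homotopy
classes of maps $f_i:Y\to ES^1\times_{S^1}F$. Let $f_0:Y\to\cA_h/G$ be the
projection. A pseudo-cycle determines an integral homology class, which depends
only on its bordism class \cite{Zi}. For $\alpha_i\in H^*_{S^1}(F;\ZZ)$ and
$\gamma\in H^*(\cA_h/G;\ZZ)$, the Hamiltonian Gromov--Witten invariant of
\cite{Mu} is
\[
\langle f_1^*\alpha_1\cup\dots\cup f_p^*\alpha_p\cup f_0^*\gamma,\ [\ev]\rangle
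\in\ZZ .
\]
Enlarging $P$ or shrinking $N$ does not change this number. Indeed, the
forgetful map between the two targets is defined near the closure of the image,
and it is compatible with $\ev$ and with the $f_i$. By Theorem \ref{main}(ii),
the number is therefore the same for all $q\in\cQ^{\reg}$.

\end{document}
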